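# Close hereditary $C^*$-subalgebras without $\sigma$-unitality

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. G. Brown proved that $\sigma$-unital hereditary $C^*$-subalgebras whose open projections are at distance less than $1$ are isomorphic. We prove a converse: a $C^*$-algebra is $\sigma$-unital if and only if this conclusion holds for every $C^*$-algebra containing it nondegenerately. Without any hypothesis, close hereditary subalgebras have isomorphic ultrapowers. They are isomorphic if they are locally separable and weakly Lindelöf determined. Brown asked whether they are always completely order isomorphic. We show that they need not be isomorphic even as Banach spaces. This failure occurs arbitrarily near $D\otimes\mathcal K(H)$ for every non-separable $H$ and every separable $D$ which is not an algebra of compact operators. We answer two more of his questions by showing that neither closeness nor its quasi-multiplier variant is transitive. Finally we give a subhomogeneous algebra for which the conclusion of his theorem is independent of ZFC.

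## §1. Introduction

Let $A$ and $B$ be hereditary $C^*$-subalgebras of $C$ whose open projections satisfy $\|p-q\|<1$. Takesaki asked whether $A$ and $B$ must be isomorphic. Using the work of N.-T. Shen (see [5]), Brown [4] proved that they are when one of them is $\sigma$-unital. Some hypothesis is needed, by examples of Choi and Christensen [6] and of Brown [4, 6.2]. In those examples, however, the two algebras are completely order isomorphic. Brown therefore asked [4, 7.2] whether his theorem holds in general with complete order isomorphism as its conclusion, and whether closeness is an equivalence relation. So far as we know these questions have remained open. Both have negative answers.

After the preliminaries of §2, we prove two positive results in §3. The first is a local form of Brown's theorem, valid for arbitrary $A$ and $B$. The second gives an isomorphism for a class of non-$\sigma$-unital algebras. For example, it answers Takesaki's question affirmatively whenever $C\subset D\otimes\mathcal K(H)$ with $D$ separable and $H$ arbitrary.

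The main results are 4.1 and 5.1. Theorem 4.1 turns Brown's theorem into a characterization of $\sigma$-unitality, which stays valid if isomorphism is weakened to order isomorphism. Theorem 5.1 applies to every $D$ which is not an algebra of compact operators. For large $H$ it produces many algebras arbitrarily close to $D\otimes\mathcal K(H)$, none isomorphic as a Banach space to $D\otimes\mathcal K(H)$ or to another of them. For $\sigma$-unital $D$ this determines exactly when $D\otimes\mathcal K(H)$ satisfies Brown's conclusion (5.5). The same construction disproves transitivity (5.6). In §6 we show that for an individual algebra Takesaki's question can be undecidable; the other results are theorems of ZFC. The sources of our methods and the remaining problems are discussed in §7.

## §2. Preliminaries and statement of Brown's theorem

We use [16] for open projections and multipliers. The *support* of a $C^*$-subalgebra of $C$ is the weak limit in $C^{**}$ of its approximate identity. For a hereditary subalgebra $A$ this is the open projection $p$, and $A^{**}=pC^{**}p$. Recall that
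$$\|p-q\|=\max(\|(1-q)p\|,\|(1-p)q\|).$$
An inclusion $A_0\subset A$ is *nondegenerate* if $A_0$ contains an approximate identity of $A$. We write $\Delta(A)$ for the weak\* compact set of positive functionals of norm at most $1$, and $\operatorname{dens}A$ for the density character. Tensor products are minimal. An *order isomorphism* is a positive linear bijection with positive inverse.

Write $A\sim_\epsilon B$ if $A$ and $B$ can be embedded as hereditary subalgebras of some $C^*$-algebra with $\|p-q\|<\epsilon$. As in [4], $A\sim B$ means $A\sim_1B$. We call $A$ *rigid* if $A\sim B$ implies $A\cong B$.

**2.1. Theorem** (Brown [4, 3.2 and 3.7]). *Every $\sigma$-unital $C^*$-algebra is rigid.*

For an $A$–$B$ imprimitivity bimodule $X$ we compute in the bidual of the linking algebra. The quasi-multipliers are $QM(X)=\{T\in X^{**}:ATB\subset X\}$; taking $X=A$ gives $QM(A)$. We say that $T$ is *one-one* if $T^*T$ has support $1$ in $B^{**}$, and has *dense range* if $TT^*$ has support $1$ in $A^{**}$. Write $A\sim'B$ if some $X$ has a quasi-multiplier with both properties. If $\|p-q\|<1$, then $A$ and $B$ generate the same ideal of $C$, and $X=(ACB)^-$, $T=pq$ show that $A\sim'B$ [4, §2].

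A $C^*$-algebra is *dual* if it is a $c_0$-sum of algebras $\mathcal K(H_i)$. Equivalently, the spectrum of each self-adjoint element has no non-zero accumulation point [8, 4.7.20]. We call $A$ *locally separable* if its $\sigma$-unital hereditary subalgebras are separable.

A Banach space is *weakly Lindelöf determined* (WLD) if it has a subset $\mathcal G$ with dense span such that each functional vanishes on all but countably many members of $\mathcal G$. Weakly compactly generated spaces are WLD, and so are closed subspaces of WLD spaces [10, Chapter 5]. If $D$ is separable, then $D\otimes\mathcal K(H)$ is locally separable and WLD: take $\mathcal G=\{d\otimes e_{\alpha\beta}\}$ with $d$ in a countable dense set.

Let $\kappa$ be a regular uncountable cardinal. We use Fodor's lemma, that a regressive function on a stationary subset of $\kappa$ is constant on a stationary set. We also use Solovay's theorem, that every stationary subset of $\kappa$ splits into $\kappa$ stationary sets. See [11, Chapter 8].

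## §3. Positive results without $\sigma$-unitality

A family of separable $C^*$-subalgebras of $A$ is a *club* if each countable subset of $A$ lies in a member, and the closed union of each increasing sequence of members is a member.

**3.1. Theorem.** *Let $A\sim B$, and let $\mathcal A$ and $\mathcal B$ be clubs in $A$ and $B$. Then there are $A'\in\mathcal A$ and $B'\in\mathcal B$ such that $A'\cong B'$ and $(A'AA')^-\cong(B'BB')^-$.*

*Proof.* Let $A,B\subset C$ with $d=\|p-q\|<1$. We claim that for each separable $A_1\subset A$ there is a separable $B_1\subset B$ such that the supports satisfy $\|(1-q_1)p_1\|\le d$.

Let $e$ be strictly positive in $A_1$ and let $(f_\lambda)$ be an increasing approximate identity of $B$. The elements $c_\lambda=e(1-f_\lambda)e-d^2e^2$ of $C$ decrease to $e(1-q)e-d^2e^2\le0$. By Dini's theorem on $\Delta(C)$ there are $\lambda_n$ with $c_{\lambda_n}\le1/n$. If $B_1$ contains all $f_{\lambda_n}$, then $e(1-q_1)e\le d^2e^2$. This proves the claim.

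We can thus choose increasing sequences $A_n\in\mathcal A$ and $B_n\in\mathcal B$, with supports $p_n,q_n$ and with $C_n=C^*(A_n\cup B_n)$, such that
$$A\cap C_n\subset A_{n+1},\qquad B\cap C_n\subset B_{n+1},$$
$$\|(1-q_{n+1})p_n\|\le d,\qquad\|(1-p_{n+1})q_n\|\le d.$$
Let $A',B',C'$ be the closed unions. Since $A_nC_nA_n\subset A_{n+1}$, the algebra $A'$ is hereditary in $C'$, and likewise $B'$. Taking strong limits shows that their supports are at distance at most $d$. Now apply 2.1 in $C'$ and in $C$. ∎

**3.2. Corollary.** *Let $A\sim B$.*

(i) *$A$ and $B$ are elementarily equivalent and have isomorphic ultrapowers.*

(ii) *If $A$ is locally separable, so is $B$.*

(iii) *If $A$ is dual, then $B\cong A$.*

*Proof.* (i) The separable elementary submodels form a club [3, §7], so 3.1 gives elementary equivalence. Elementarily equivalent metric structures have isomorphic ultrapowers [3, Theorem 5.7].

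(ii) Apply 3.1 to the club of separable subalgebras containing a given element of $B$.

(iii) The same club and the spectral criterion show that $B$ is dual. Since $p$ and $q$ are equivalent in $C^{**}$, we have $A^{**}\cong B^{**}$. A dual algebra is the closed span of the minimal projections of its bidual. ∎

**3.3. Lemma.** *If $A$ is locally separable and WLD, there are mutually orthogonal positive contractions $a_i\in A$ whose support projections have sum $1$ in $A^{**}$.*

*Proof.* Let $\mathcal G$ be as in §2. We use induction on $\mu=|\mathcal G|$. If $\mu$ is countable, one strictly positive element suffices. Assume $\mu$ is uncountable.

Call $\mathcal S\subset\mathcal G$ *saturated* if its closed span $A_{\mathcal S}$ is a hereditary $C^*$-subalgebra and $A_{\mathcal S}gA_{\mathcal S}=0$ for all $g\in\mathcal G\setminus\mathcal S$. Directed unions of saturated sets are saturated.

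Each countable $\mathcal S_1\subset\mathcal G$ lies in a countable saturated set. Indeed, given a countable $\mathcal S_n$, let $R_n$ be the separable hereditary subalgebra it generates. The condition $R_ngR_n=0$ is expressed by the vanishing of countably many functionals at $g$, so it fails for only countably many $g\in\mathcal G$. Choose a countable $\mathcal S_{n+1}\supset\mathcal S_n$ which contains these $g$ and whose closed span contains $R_n$. Then $\bigcup\mathcal S_n$ is saturated.

By recursion on $|F|$, assign to each finite $F\subset\mathcal G$ a countable saturated set $\mathcal S(F)\supset F$, increasing with $F$, with $\mathcal S(\emptyset)=\emptyset$. Write $\mathcal G=\{g_\beta:\beta<\mu\}$. For $\alpha\le\mu$ let $\mathcal T_\alpha$ be the union of the $\mathcal S(F)$ with $F\subset\{g_\beta:\beta<\alpha\}$. These form a continuous chain of saturated sets, and $|\mathcal T_\alpha|<\mu$ for $\alpha<\mu$. Let $p_\alpha$ be the support of $A_\alpha=A_{\mathcal T_\alpha}$.

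For $g\in\mathcal G$, the element $p_\alpha gp_\alpha$ is $g$ or $0$ according as $g\in\mathcal T_\alpha$ or not. Hence $p_\alpha Ap_\alpha\subset A_\alpha$. If $(e_\lambda)$ is an approximate identity of $A_\alpha$ and $a\in A$, it follows that
$$\|a(p_\alpha-e_\lambda)\|^2=\|(p_\alpha-e_\lambda)\,p_\alpha a^*ap_\alpha\,(p_\alpha-e_\lambda)\|\to0.$$
Thus $p_\alpha\in M(A)$. The projections $r_\alpha=p_{\alpha+1}-p_\alpha$ have sum $1$. The inductive hypothesis applies to each $r_\alpha Ar_\alpha$, with the set $r_\alpha\mathcal T_{\alpha+1}r_\alpha$. Take the union of the resulting families. ∎

**3.4. Theorem.** *If $A$ and $B$ are locally separable and WLD, and $A\sim'B$, then $A\cong B$.*

*Proof.* Let $T\in QM(X)$ be one-one with dense range. Choose $(a_i)$ in $A$ and $(b_j)$ in $B$ by 3.3, and join $i$ to $j$ when $a_iTb_j\ne0$. The separable algebra $(b_jBb_j)^-$ has a faithful state $\varphi$ and contains each $b_jT^*a_i^2Tb_j$. Since
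$$\sum_i\varphi(b_jT^*a_i^2Tb_j)\le\|T\|^2,$$
each $j$ has only countably many neighbours. By symmetry so has each $i$. Hence the components of the graph are countable.

For the component $k$, let $e_k\in A$ and $f_k\in B$ be convergent sums, with strictly positive coefficients, of its $a_i$ and its $b_j$. Their supports $P_k,Q_k$ satisfy $\sum P_k=1$, $\sum Q_k=1$ and $P_kT=TQ_k$.

We now apply the argument of [4, 3.1] to each block. The element $x_k=e_kTf_k\in X$ has left support $P_k$ and right support $Q_k$. If $x_k=u_k|x_k|$ is the polar decomposition, then $u=\sum u_k$ is a unitary of $X^{**}$. The $|x_k|$ generate $B$ as a closed right ideal, and $u|x_k|=x_k$. Hence $uB\subset X$. Similarly $u^*A\subset X^*$. Therefore $uBu^*=A$. ∎

**3.5. Corollary.** (i) *Let $A$ be locally separable and WLD, and let $A\sim B$. Then $A\cong B$ if and only if there is a bounded linear map from $A$ to $B$ with dense range.*

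(ii) *Let $C$ be locally separable and WLD, for example a $C^*$-subalgebra of $D\otimes\mathcal K(H)$ with $D$ separable. Then any two hereditary subalgebras of $C$ with $\|p-q\|<1$ are isomorphic.*

*Proof.* In (i), such a map makes $B$ WLD, so 3.2(ii) and 3.4 apply. In (ii), both hypotheses pass to subalgebras. ∎

## §4. Order isomorphisms and the converse of Brown's theorem

**4.1. Theorem.** *The following are equivalent for a $C^*$-algebra $A_0$. In (ii)–(iv), $A$ ranges over the $C^*$-algebras containing $A_0$ nondegenerately.*

(i) *$A_0$ is $\sigma$-unital.*

(ii) *Every $A$ is rigid.*

(iii) *For every $A$, each $B$ with $A\sim B$ is order isomorphic to $A$.*

(iv) *For every $A$ there is $\epsilon>0$ such that $A\sim_\epsilon B$ implies $A\cong B$.*

If $A_0$ is $\sigma$-unital, so is $A$. Thus (i) implies (ii) by 2.1, and (ii) implies (iii) and (iv). For the rest of this section assume that $A_0$ is not $\sigma$-unital. Put
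$$\lambda_1=\operatorname{dens}A_0,\qquad N_1=B(\ell^2(\lambda_1^+)),$$
$$\lambda_2=\operatorname{dens}(A_0\otimes N_1),\qquad N_2=B(\ell^2(\lambda_2^+)),$$
and regard $N_1$ as a subalgebra of $N=N_1\otimes N_2$. These factors serve only to make certain ideals recognizable. In $\tilde A_0\otimes\tilde A_0\otimes N$ let
$$D_0=A_0\otimes A_0\otimes N,\qquad D_1=A_0\otimes1\otimes1,\qquad D_2=1\otimes A_0\otimes N_1.$$
Here $D_0$ is an ideal, $D_1D_2\subset D_0$, and $D_0\cap D_1=D_0\cap D_2=0$. So $D=D_0+D_1+D_2$ is a $C^*$-algebra with $D/D_0\cong D_1\oplus D_2$. Let $z_0+z_1+z_2=1$ be the corresponding central projections of $D^{**}$. Then $z_jD^{**}\cong D_j^{**}$ and $D_1z_2=D_2z_1=0$.

**4.2. Lemma.** *There are no positive $m_1,m_2\in QM(D)$ such that $m_1z_2=m_2z_1=0$ and $m_1+m_2$ is invertible.*

*Proof.* Suppose they exist, with $m_1+m_2\ge c>0$. For $a\in A_0$ put $a^{(1)}=a\otimes1\otimes1$ and $a^{(2)}=1\otimes a\otimes1$. Each $a^{(i)*}m_ja^{(i)}$ is in $D$. If $i\ne j$ it is annihilated by $z_1+z_2$, and so lies in $D_0$.

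For a positive functional $\varphi$ on $A_0$, let $\tilde\varphi$ be its positive extension to $\tilde A_0$ of the same norm. Fix a state $\rho$ of $N$. For $\varphi,\psi\in\Delta(A_0)$, let $F_j(\varphi,\psi)$ be the value at $m_j$ of the functional $(\tilde\varphi\otimes\tilde\psi\otimes\rho)|_D$. Then
$$F_j\ge0,\qquad F_1(\varphi,\psi)+F_2(\varphi,\psi)\ge c\,\|\varphi\|\,\|\psi\|.\tag{1}$$

Suppose $\varphi$ is carried by the support of a subalgebra $R\subset A_0$. By the Cohen–Hewitt factorization theorem its GNS vector has the form $\pi_\varphi(a)\xi$ with $a\in R$. Hence $\tilde\varphi=\tilde\varphi'(a^*\cdot a)$ for a positive $\varphi'$, and
$$F_j(\varphi,\psi)=(\tilde\varphi'\otimes\tilde\psi\otimes\rho)(a^{(1)*}m_ja^{(1)})\quad\text{for all }\psi.\tag{2}$$
There is an analogous formula with $\psi$ factored and $a^{(2)}$ in place of $a^{(1)}$.

Take $R=A_0$ and apply slice maps. With either variable fixed, $F_j$ has the form $\omega\mapsto\tilde\omega(y)$ with $0\le y\in\tilde A_0$. Writing $y=y_0+t1$ with $y_0\in A_0$, we have $t\ge0$ and $\tilde\omega(y)=\omega(y_0)+t\|\omega\|$. Thus *each $F_j$ is separately lower semicontinuous*. Moreover *$F_1$ is continuous in its first variable*, since $a^{(2)*}m_1a^{(2)}\in D_0$ gives $t=0$ in that case.

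No separable subalgebra of $A_0$ has support $1$. We can therefore choose separable subalgebras $R_1\subset R_2\subset\cdots$, with strictly increasing supports $s_n$, such that
$$a^{(i)*}m_ja^{(i)}\in R_{n+1}\otimes R_{n+1}\otimes N\qquad(a\in R_n,\ i\ne j).$$
Choose states $\varphi_n$ with $\varphi_n(s_{n+1}-s_n)=1$. Formula (2) and its analogue, with $R=R_{n+1}$, give
$$F_2(\varphi_n,\psi)=F_1(\psi,\varphi_n)=0\quad\text{whenever }\psi\text{ vanishes on }\textstyle\bigcup_kR_k.\tag{3}$$

Since $\sup s_n\ne1$, some state $\psi_0$ vanishes on $\bigcup R_k$. By (1) and (3), $F_1(\varphi_n,\psi_0)\ge c$. Let $\psi$ be a cluster point of $(\varphi_n)$ in $\Delta(A_0)$. By continuity $F_1(\psi,\psi_0)\ge c$, so $\psi\ne0$. But $\psi$ also vanishes on $\bigcup R_k$. Hence (3) and lower semicontinuity give $F_1(\psi,\psi)=F_2(\psi,\psi)=0$, contrary to (1). ∎

For $0\le\theta\le\pi/4$, let $r_1^\theta,r_2^\theta\in M_2$ be the projections on the lines through $(\cos\theta,\sin\theta)$ and $(\cos\theta,-\sin\theta)$. Put
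$$B_\theta=M_2\otimes D_0+r_1^\theta\otimes D_1+r_2^\theta\otimes D_2\subset M_2\otimes D.$$
This is the inverse image of a corner of $M_2\otimes(D/D_0)$. It is therefore hereditary, with open projection
$$q_\theta=1\otimes z_0+r_1^\theta\otimes z_1+r_2^\theta\otimes z_2.$$
In particular $\|q_\theta-q_{\theta'}\|=\sin|\theta-\theta'|$.

**4.3. Proposition.** *For $0<\theta\le\pi/4$, $B_\theta$ is not order isomorphic to $B_0$.*

*Proof.* Let $\Phi:B_\theta\to B_0$ be an order isomorphism. Then so is $\Phi^{**}$, and $k=\Phi^{**}(1)$ is an order unit, hence invertible. The map $J=k^{-1/2}\Phi^{**}(\cdot)k^{-1/2}$ is a unital order isomorphism. By Kadison [13] it is a Jordan $*$-isomorphism. In particular it preserves the centre, orthogonality of projections, and products $aba$.

Both biduals have the form $(M_2\otimes D_0^{**})\oplus D_1^{**}\oplus D_2^{**}$. We claim that $J$ respects the summands. Call a central projection *$\lambda$-small* if it dominates no orthogonal family of more than $\lambda$ non-zero projections. In the bidual of an algebra of density at most $\lambda$, the central support of each state is $\lambda$-small, because the GNS space has dimension at most $\lambda$. On the other hand, a von Neumann algebra containing $\lambda^+$ isometries with orthogonal ranges has no non-zero $\lambda$-small central projection. By the choice of $N_1$ and $N_2$, the supremum of the $\lambda_1$-small central projections is thus the unit of $D_1^{**}$. The supremum of the $\lambda_2$-small ones is the unit of $D_1^{**}\oplus D_2^{**}$. The claim follows.

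The elements
$$n_1=q_\theta((1-r_2^\theta)\otimes1)q_\theta,\qquad n_2=q_\theta((1-r_1^\theta)\otimes1)q_\theta$$
are positive quasi-multipliers of $B_\theta$. They satisfy $n_1z_2=n_2z_1=0$ and $n_1+n_2\ge2\sin^2\theta\;q_\theta$. Put $n_j'=k^{-1/2}J(n_j)k^{-1/2}$. Then $n_1'z_2=n_2'z_1=0$, and $n_1'+n_2'$ is invertible in $B_0^{**}$. Also
$$\Phi(a)\,n_j'\,\Phi(a)=\Phi(an_ja)\in B_0\qquad(a\in B_\theta).$$
So $e_\lambda n_j'e_\lambda\in B_0$ for an approximate identity $(e_\lambda)$ of $B_0$. As in [4, 4.3(ii)], it follows that $bn_j'b'=\lim be_\lambda n_j'e_\lambda b'\in B_0$ for $b,b'\in B_0$. Thus $n_j'\in QM(B_0)$. Since
$$B_0=\begin{bmatrix}D&D_0\\D_0&D_0\end{bmatrix},$$
the $(1,1)$ entries of $n_1'$ and $n_2'$ contradict 4.2. ∎

*End of the proof of 4.1.* Let $A=B_{\pi/4}$. The projections $r_1^{\pi/4}$ and $r_2^{\pi/4}$ are orthogonal with sum $1$. Hence
$$a\mapsto r_1^{\pi/4}\otimes a^{(1)}+r_2^{\pi/4}\otimes a^{(2)}$$
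is a nondegenerate embedding of $A_0$ in $A$. Since $\|q_{\pi/4}-q_0\|=2^{-1/2}$, 4.3 shows that (iii) fails.

Suppose (iv) held for $A$ with some $\epsilon$. Pass from $\theta=\pi/4$ to $\theta=0$ in finitely many steps smaller than $\epsilon$. By induction each $B_\theta$ encountered is isomorphic to $A$. Then $B_0\cong A$, contrary to 4.3. ∎

## §5. Ladder systems: counter-examples

**5.1. Theorem.** *Let $D$ be a $C^*$-algebra which is not dual, let $\kappa\le\dim H$ be a regular uncountable cardinal, and let $A=D\otimes\mathcal K(H)$. There is a $C^*$-algebra $C$ containing $A$ as a hereditary subalgebra, with open projection $p$, which has the following property. For each $\epsilon>0$ there are $2^\kappa$ hereditary subalgebras $B_\sigma\subset C$, with $\|p-q_\sigma\|<\epsilon$, such that:*

(i) *If $\operatorname{dens}D<\kappa$, no bounded linear map $A\to B_\sigma$, or $B_\tau\to B_\sigma$ with $\tau\ne\sigma$, has dense range.*

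(ii) *If $D$ has an approximate identity of cardinality less than $\kappa$, the same holds for positive linear maps.*

The proof follows 5.4.

**5.2. Construction.** Let $D^{**}$ act on the universal Hilbert space $\mathcal H$ of $D$. By the spectral criterion and functional calculus, there is $x\in D$ with $0\le x\le1$ whose spectrum contains a sequence $0<t_1<t_2<\cdots\to1$. Put $t_0=0$. Define $f_n\ge0$ by letting $f_n^2$ be $1$ at $t_n$, zero outside $(t_{n-1},t_{n+1})$, and linear on the two remaining intervals. If $z$ is the spectral projection of $x$ for $\{1\}$, then
$$\sum_nf_n(x)^2+z=\min(x/t_1,1)\in D.\tag{4}$$
Choose unit vectors $v_n\in\mathcal H$ with $xv_n=t_nv_n$, and a free ultrafilter $\mathcal U$ on $\mathbb N$. The limit along $\mathcal U$ of the vector states of the $v_n$ is $1$ at $x$. It is therefore the state given by a unit vector $v\in\mathcal H$, and $zv=v$.

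Let $\Lambda$ be the stationary set of ordinals $\delta<\kappa$ of cofinality $\omega$. For $\delta\in\Lambda$ choose $\delta(1)<\delta(2)<\cdots$ with supremum $\delta$. Two different such sequences have only finitely many common terms.

Let $\Gamma\supset\kappa$ be a set of cardinality $\dim H$. Let $W$ be a Hilbert space with orthonormal basis $\{u_\alpha,e_\alpha,w_\alpha:\alpha\in\Gamma\}$, and identify $H$ with the closed span of the $u_\alpha$ and $e_\alpha$. For $\xi\in W$ and $t\in D^{**}$, regard $\xi\otimes t$ as an operator from $\mathcal H$ to $W\otimes\mathcal H$. For $\delta\in\Lambda$ define the strongly convergent sum
$$\eta_\delta=\sum_nu_{\delta(n)}\otimes f_n(x)+w_\delta\otimes z.$$
Then $\eta_\delta^*\eta_\delta\in D$ by (4). For $\beta\ne\delta$, the product $\eta_\beta^*\eta_\delta$ is a finite sum of elements $f_m(x)f_n(x)$ of $D$.

Let $G$ be the closed span of all $u_\alpha\otimes D$, $e_\alpha\otimes D$ and $\eta_\delta D$. Then $G^*G\subset D$, so $G$ is a Hilbert $D$-module. Let $C$ be the closed span of $GG^*$.

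The linking algebra of $G$ acts on $(W\otimes\mathcal H)\oplus\mathcal H$. The normal extension of this representation is faithful on $D^{**}$, and $D$ generates the linking algebra as an ideal. So the extension is faithful. We may therefore identify $C^{**}$ with the weak closure of $C$ on $W\otimes\mathcal H$.

For $S\subset\Lambda$ and $0\le\theta\le\pi/2$, let $\mathcal Y_{S,\theta}$ consist of the operators
$$u_\alpha\otimes1\quad(\alpha\in\Gamma),\qquad e_\alpha\otimes1\quad(\alpha\in\Gamma\setminus S),$$
$$e_\delta\otimes(1-x)\quad\text{and}\quad\zeta_\delta=\cos\theta\,(e_\delta\otimes1)+\sin\theta\,\eta_\delta\qquad(\delta\in S).$$
The closed span of $\mathcal Y_{S,\theta}D$ is a submodule of $G$. Hence
$$B_{S,\theta}=\overline{\operatorname{span}}\,\{ydy'^*:y,y'\in\mathcal Y_{S,\theta},\ d\in D\}$$
is hereditary in $C$. If $S=\emptyset$ or $\theta=0$, it is $\mathcal K(H)\otimes D=A$.

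The open projection of $B_{S,\theta}$ is the projection on the closed span of $\mathcal Y_{S,\theta}\mathcal H$. That space contains every $u_\alpha\otimes\mathcal H$ and every $e_\alpha\otimes(1-z)\mathcal H$. Consequently
$$q_{S,\theta}=P\otimes(1-z)+P_{S,\theta}\otimes z.$$
Here $P$ projects on $H$, and $P_{S,\theta}$ projects on the space obtained from $H$ by replacing $e_\delta$ with $\cos\theta\,e_\delta+\sin\theta\,w_\delta$ for each $\delta\in S$. Thus
$$\|q_{S,\theta}-q_{S,\theta'}\|\le\sin|\theta-\theta'|.\tag{5}$$

We distinguish these algebras by the following structure. An *$S$-ladder* for a Banach space $V$ consists of countable sets $F_\gamma\subset V^*$ $(\gamma<\kappa)$ and non-zero $\psi_\delta\in V^*$ $(\delta\in S)$ such that:

(L1) $\psi_\delta$ is in the weak\* closure of $\bigcup_{\gamma<\delta}F_\gamma$.

(L2) For each $b\in V$, fewer than $\kappa$ indices $\delta$ have $\psi_\delta(b)\ne0$.

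If $V$ is a $C^*$-algebra and all $\psi_\delta\ge0$, we call the ladder *positive*. If $\Phi:V'\to V$ is bounded with dense range, then $\Phi^*$ carries an $S$-ladder for $V$ to one for $V'$. Positivity is preserved if $\Phi$ is positive.

**5.3. Lemma.** *For $\theta>0$, $B_{S,\theta}$ has a positive $S$-ladder.*

*Proof.* Let $\varphi_{\gamma,n}$ and $\psi_\delta$ be the vector functionals given by $u_\gamma\otimes v_n$ and $w_\delta\otimes v$. Put $F_\gamma=\{\varphi_{\gamma,n}:n\ge1\}$. For $\delta\in S$ we have
$$\zeta_\delta^*(u_{\delta(n)}\otimes v_n)=\sin\theta\;v_n,\qquad\zeta_\delta^*(w_\delta\otimes v)=\sin\theta\;v.$$
For every other $y\in\mathcal Y_{S,\theta}$, the operator $y^*$ annihilates $w_\delta\otimes v$, and it annihilates $u_{\delta(n)}\otimes v_n$ for large $n$. Testing on the elements $ydy'^*$ shows that $\varphi_{\delta(n),n}\to\psi_\delta$ weak\* along $\mathcal U$. This is (L1).

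Next, $\psi_\delta(\zeta_\delta x\zeta_\delta^*)=\sin^2\theta\ne0$. Finally, $\psi_\delta(ydy'^*)=0$ unless $y=y'=\zeta_\delta$. Each $b$ is in the closed span of countably many $ydy'^*$, so (L2) holds. ∎

**5.4. Lemma.** *Let $S\setminus S'$ be stationary. Under the hypothesis of 5.1(i), $B=B_{S',\theta}$ has no $S$-ladder. Under that of 5.1(ii), it has no positive one.*

*Proof.* Suppose there is such a ladder. Let $D'\subset D$ have cardinality less than $\kappa$ and be dense in case (i), or an approximate identity in case (ii).

For $J\subset\Gamma$, let $Q_J$ be the projection on $\overline{\operatorname{span}}\{u_\alpha,e_\alpha,w_\alpha:\alpha\in J\}\otimes\mathcal H$. Each functional on $B$ is a countable sum of matrix coefficients on $W\otimes\mathcal H$. So for each $\gamma<\kappa$ there is a countable $J_\gamma\subset\Gamma$, containing $\gamma$, such that $F_\gamma$ annihilates every $b\in B$ with $Q_{J_\gamma}bQ_{J_\gamma}=0$.

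Put $J(\delta)=\bigcup_{\gamma<\delta}J_\gamma$. Let $\mathcal Y(\delta)$ consist of the members of $\mathcal Y_{S',\theta}$ whose subscript is in $J(\delta)$. The $\delta<\kappa$ with $J(\delta)\cap\kappa=\delta$ form a closed unbounded set.

Take such a $\delta$ in $S\setminus S'$, and write $Q=Q_{J(\delta)}$. Then $Q$ fixes each member of $\mathcal Y(\delta)$. It annihilates the other members of $\mathcal Y_{S',\theta}$, except possibly the $\zeta_\beta$ with $\beta>\delta$. (The case $\beta=\delta$ does not occur, since $\delta\notin S'$.) For $\beta>\delta$ the sum
$$Q\zeta_\beta=\sin\theta\sum_{\beta(n)<\delta}u_{\beta(n)}\otimes f_n(x)$$
is finite. Therefore $QBQ$ lies in the closed span of $\mathcal Y(\delta)D\mathcal Y(\delta)^*$, and in particular in $B$.

For $b\in B$ and $\gamma<\delta$, the set $F_\gamma$ annihilates $b-QbQ$. By (L1) so does $\psi_\delta$. As $\psi_\delta\ne0$, there are $y,y'\in\mathcal Y(\delta)$ and $d\in D$ with $\psi_\delta(ydy'^*)\ne0$.

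We may take $d\in D'$. This is clear in case (i). In case (ii), the Cauchy–Schwarz inequality shows that the positive functional $\psi_\delta(y\,\cdot\,y^*)$ on $D$ is non-zero. It is then non-zero on $D'$, and we take $y'=y$.

Since $\delta$ is a limit ordinal, $y,y'\in\mathcal Y(\gamma)$ for some $\gamma<\delta$. By Fodor's lemma one $\gamma$ serves for $\kappa$ values of $\delta$. The set $\mathcal Y(\gamma)\times D'\times\mathcal Y(\gamma)$ has cardinality less than $\kappa$. By regularity a single element $ydy'^*$ serves for $\kappa$ values of $\delta$. This contradicts (L2). ∎

*Proof of 5.1.* Choose $\theta>0$ with $\sin\theta<\epsilon$. Split $\Lambda$ into stationary sets $\Lambda_{i,j}$, where $i<\kappa$ and $j\in\{0,1\}$. For $\sigma\in\{0,1\}^\kappa$ put $S_\sigma=\bigcup_i\Lambda_{i,\sigma(i)}$ and $B_\sigma=B_{S_\sigma,\theta}$. By (5), $\|p-q_\sigma\|<\epsilon$.

The sets $S_\sigma$ and $S_\sigma\setminus S_\tau$ $(\tau\ne\sigma)$ are stationary. A map of the excluded kind would pull back the ladder of 5.3 to $A=B_{\emptyset,\theta}$ or to $B_\tau$, contrary to 5.4. ∎

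If $D$ is separable and $\dim H=\kappa=\aleph_1$, all these algebras have density $\aleph_1$, which is least possible by 2.1. They are Morita equivalent to $D$. So they can be taken simple and nuclear, or of continuous trace with spectrum a convergent sequence. Thus question 7.2(i) of [4] has a negative answer in each of these classes. We also see that in 3.4 it is not enough for one of the algebras to be WLD.

**5.5. Corollary.** (i) *If $D$ is $\sigma$-unital, then $D\otimes\mathcal K(H)$ is rigid if and only if $H$ is separable or $D$ is dual. In all other cases there are arbitrarily close algebras which are not order isomorphic to it.*

(ii) *For arbitrary $D$, the algebra $D\otimes\mathcal K(H)$ is rigid for every $H$ if and only if $D$ is dual.*

*Proof.* The positive assertions follow from 2.1 and 3.2(iii). For the others apply 5.1, with $\kappa=\aleph_1$ in (i) and $\kappa=(\operatorname{dens}D)^+$ in (ii). ∎

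The next result answers the first parts of questions 7.2(ii) and (ii)$'$ of [4].

**5.6. Theorem.** *Neither $\sim$ nor $\sim'$ is transitive. In fact, if $\operatorname{dens}D<\kappa$ in 5.2, then $A\sim B_{\Lambda,\pi/4}\sim B_{\Lambda,\pi/2}$, but $A\not\sim'B_{\Lambda,\pi/2}$.*

*Proof.* The two relations follow from (5). Put $B=B_{\Lambda,\pi/2}$. Suppose that $X$ is an $A$–$B$ imprimitivity bimodule and that $T\in QM(X)$ is one-one. For $a\in A$ we have $T^*aT\in QM(B)$. We show that composition with $a\mapsto T^*aT$ carries the ladder of 5.3 to a $\Lambda$-ladder for $A$. This will contradict 5.4.

Since $\theta=\pi/2$, the vectors $u_\gamma\otimes v_n$ and $w_\delta\otimes v$ lie in the range of $q_{\Lambda,\pi/2}$. So $\varphi_{\gamma,n}$ and $\psi_\delta$ are states of $B$. If a net of states converges weak\* to a state, then it converges at each $m\in QM(B)$. Indeed, for a positive contraction $b\in B$ and a state $\varphi$, we have $bmb\in B$ and
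$$|\varphi(m-bmb)|\le2\|m\|\,\varphi(1-b)^{1/2}.$$
This gives (L1). The functional $\psi_\delta(T^*\cdot T)$ has norm $\psi_\delta(T^*T)$, which is non-zero because $T$ is one-one.

For (L2), let $\mathcal H_0=(Dv)^-$. It has dimension less than $\kappa$, and $K=W\otimes\mathcal H_0$ is invariant under $B^{**}$. The operators on $K$ whose closed range has dimension less than $\kappa$ form a norm closed ideal $\mathcal I$. Since $ydy'^*K\subset y\mathcal H_0$, we have $B|_K\subset\mathcal I$.

Now $A$ is the closed span of $XBX^*$, and $T^*X\subset B^{**}$. Hence $T^*aT|_K\in\mathcal I$ for each $a\in A$. Its range is therefore orthogonal to all but fewer than $\kappa$ of the orthonormal vectors $w_\delta\otimes v\in K$. This is (L2). ∎

## §6. An undecidable case

Take $\kappa=\omega_1$, and fix $\Lambda$ and the sequences $\delta(n)$ as in 5.2. A *colouring* assigns a colour $c_\delta(n)$ to each pair $(\delta,n)$. A function $c$ from $\omega_1$ to the set of colours *uniformizes* it if, for each $\delta\in\Lambda$, we have $c(\delta(n))=c_\delta(n)$ for all large $n$. We use two results of Devlin and Shelah [7]; see also [9, Chapters VI and XIII].

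(a) If $2^{\aleph_0}<2^{\aleph_1}$, some colouring with two colours cannot be uniformized.

(b) Under Martin's axiom $\mathrm{MA}_{\aleph_1}$, every colouring with countably many colours can be uniformized.

Let $Y$ consist of isolated points $\gamma<\omega_1$ and further points $\infty_\delta$, $\delta\in\Lambda$. The basic neighbourhoods of $\infty_\delta$ are the sets $\{\infty_\delta\}\cup\{\delta(n):n\ge n_0\}$. Then $Y$ is locally compact and Hausdorff. Put
$$A=\{a\in C_0(Y,M_2):a(\infty_\delta)\in\mathbb Ce_{11}\text{ for all }\delta\in\Lambda\}.$$

**6.1. Theorem.** *$A$ is rigid under $\mathrm{MA}_{\aleph_1}$, and is not rigid if $2^{\aleph_0}<2^{\aleph_1}$.*

*Proof.* Assume $\mathrm{MA}_{\aleph_1}$, and let $A,B\subset C$ with $\|p-q\|<1$. Then $B$ is Morita equivalent to the full corner $C_0(Y)e_{11}$ of $A$. Hence $B$ is the algebra defined by a continuous field $\mathcal F$ of Hilbert spaces on $Y$. The projections $p$ and $q$ have equal rank in every irreducible representation of $C$. So the fibres of $\mathcal F$ have dimension $2$ at each $\gamma$ and $1$ at each $\infty_\delta$. Identify the former with $\mathbb C^2$.

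Choose continuous sections $s_\delta$ with $\|s_\delta(\infty_\delta)\|=1$. Choose $c_\delta(n)$ in a fixed countable dense subset of the unit sphere of $\mathbb C^2$ so that $\|c_\delta(n)-s_\delta(\delta(n))\|\to0$. Let $c$ uniformize this colouring. Then
$$s(\gamma)=c(\gamma),\qquad s(\infty_\delta)=s_\delta(\infty_\delta)$$
defines a continuous section of unit vectors. The field $\mathcal F$ is generated by $s$ and the sections supported at single isolated points. Choose in each fibre an orthonormal basis beginning with $s$. This identifies $\mathcal F$ with the field defining $A$, so $B\cong A$.

Now assume $2^{\aleph_0}<2^{\aleph_1}$, and let $c_\delta(n)\in\{0,1\}$ be as in (a). Put $u=\operatorname{diag}(1,-1)$. For $m\in M_2$, let $j_\delta(m)\in\ell^\infty(\omega_1,M_2)$ equal $u^{c_\delta(n)}mu^{c_\delta(n)}$ at $\delta(n)$ and $0$ elsewhere. Let $C$ be generated by $I=c_0(\omega_1,M_2)$ and all $j_\delta(M_2)$. Then $C/I=c_0(\Lambda,M_2)$.

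For a rank one projection $r$, let $B_r\subset C$ be the inverse image of $c_0(\Lambda,\mathbb Cr)$. It is hereditary, and $B_{e_{11}}\cong A$. The open projections of $B_r$ and $B_{e_{11}}$ are at distance $\|r-e_{11}\|$. Take $0<\|r-e_{11}\|<1$, so that $uru\ne r$.

The constant $e_{11}$ is a projection in $M(A)$ which has rank one in every irreducible representation. If $B_r\cong A$, then $M(B_r)\subset\ell^\infty(\omega_1,M_2)$ contains such a projection $m$. Each $m(\gamma)$ has rank one, and $(1-m)j_\delta(r)\in I$. Hence
$$\|m(\delta(n))-u^{c_\delta(n)}ru^{c_\delta(n)}\|\to0\quad\text{for each }\delta.$$
Put $c(\gamma)=0$ if $m(\gamma)$ is nearer to $r$ than to $uru$, and $c(\gamma)=1$ otherwise. Then $c$ uniformizes the colouring, a contradiction. ∎

## §7. Remarks and questions

**7.1. Relation to earlier work.** Hilbert module and homotopy forms of Brown's theorem, still under countability hypotheses, are given by Lin [15]. Lemma 3.3 adapts the method of projectional resolutions of Amir and Lindenstrauss [1].

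The algebra $B_{\pi/4}$ of §4 has the $2\times2$ form of the example of Choi and Christensen [6], as presented in [4, 6.1]. The failure of order isomorphism comes from passing to the degenerate position $\theta=0$. Brown uses a closing-off argument in [4, 6.2], and Kadison's theorem in [4, 4.2]. Lemma 4.2 is analogous to Tamano's characterization of paracompactness by separation in a product [18].

The elements $\eta_\delta$ are modelled on the sections that Li [14] built from an almost disjoint family to obtain a Hilbert module with no frame. Asadi and Hassanpour-Yakhdani [2] have shown that frameless modules exist over every non-dual algebra. What §5 adds is the rotation which brings such a module arbitrarily close to a standard one, and the invariant which separates the resulting algebras. Related Banach spaces were constructed by Johnson and Lindenstrauss [12] and, with ladder systems, by Pol [17]. The use of stationary sets in §5 and of uniformization in §6 follows the theory of almost free groups and Shelah's work on Whitehead's problem; see [9].

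**7.2. Questions.**

(i) We have not described the equivalence relation generated by $\sim$, which Brown also asks for. By §2 and 3.2 it implies Morita equivalence and elementary equivalence. Is it a finite power of $\sim$?

(ii) In the proof of 4.1, condition (iii) fails at distance $2^{-1/2}$. Can it be made to fail at arbitrarily small distances for every non-$\sigma$-unital $A_0$? By 5.5 it can for $A_0=\mathcal K(H)$.

(iii) Does 5.5(i) remain true, for non-separable $H$, when $D$ is not $\sigma$-unital? Our proof needs $\dim H$ to exceed the cardinality of some approximate identity of $D$.
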